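\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\mr}{\operatorname{maxR}}

\title{Colorings with no monochromatic $K_m$ and no rainbow $K_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for fixed $m$, an edge-coloring of $K_n$ with no
monochromatic $K_m$ and no rainbow $K_4$ uses at most $n^{7/5+o(1)}$
colors. This gives a negative answer to the question of Jungi\'c,
Kaiser and Kr\'al' whether their bound $O(n^{3/2})$ is tight. For
$m\geq 4$ we also construct such colorings with
$\Omega(n2^{\sqrt{\log n}})$ colors, improving the lower bound of
order $n\log n$ due to Axenovich and Iverson.
\end{abstract}

\section{Introduction}

A subgraph of an edge-colored graph is {\it monochromatic} if its
edges all have the same color, and {\it rainbow} if no two of them
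do. By Ramsey's theorem, a coloring of a large complete graph needs
many colors to avoid a monochromatic copy of a given graph. On the
other hand, too many colors force a rainbow copy. The second
phenomenon is the subject of anti-Ramsey theory, which goes back to
Erd\H{o}s, Simonovits and S\'os \cite{ErSiSo}.

Axenovich and Iverson \cite{AxIv} considered the two restrictions
together. Their {\it mixed Ramsey number} $\mr(n,G,H)$ is the largest
number of colors in an edge-coloring of $K_n$ with no monochromatic
$G$ and no rainbow $H$. Such colorings exist for all $n$ when $G$ is
not a star and $H$ is not a forest (see \cite{JaWe}). Let $a(H)$ be
the least number of induced forests into which the vertex set of $H$
can be partitioned. It was shown in \cite{AxIv} that if $a(H)\geq 3$,
then
$$\mr(n,G,H)=\Big(1-\frac{1}{a(H)-1}+o(1)\Big)\frac{n^2}{2}.$$
When $a(H)=2$ the function is subquadratic and much less is known,
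although the case where $H$ is a cycle was treated in
\cite{AxCh,AxIv}.

For complete graphs, these results give the asymptotics in all cases
but one, namely $H=K_4$. Axenovich and Iverson singled out
$\mr(n,K_4,K_4)$ as one of the most intriguing problems in the area.
They proved a lower bound of order $n\log n$ and an upper bound of
order $n^{5/3}$. In 2009, Jungi\'c, Kaiser and Kr\'al' \cite{JuKaKr}
showed that $\mr(n,K_m,K_4)\leq \sqrt{2m}\,n^{3/2}$ for all
$m\geq 3$, and raised the question whether this is asymptotically
tight. They also proposed a way to match it for $m=4$. Take the
incidence graph of the projective plane $PG(2,q)$, give each of its
edges a color used nowhere else, and try to color the remaining pairs
without creating a monochromatic or rainbow $K_4$. They found such
colorings for $q=2$ and $q=3$, and asked whether they exist in
general \cite[Problem 1]{JuKaKr}. To our knowledge, neither bound has
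been improved since. Our main result shows that the exponent $3/2$ is
not tight, and hence that the proposed colorings do not exist for
any sufficiently large $q$.

\begin{theorem}\label{main}
For every $m\geq 3$ there is a constant $C$ such that, for all
$n\geq 2$,
$$\mr(n,K_m,K_4)\leq Cn^{7/5}(\log n)^{6/5}.$$
\end{theorem}

The known lower bound is not tight either. Replacing the projective
plane by a suitable sparser graph, we find colorings in which the
number of colors exceeds $n$ by more than any power of $\log n$.

\begin{theorem}\label{lower}
For $m\geq 4$ and $n\geq 8$, we have
$\mr(n,K_m,K_4)\geq n2^{\sqrt{\log n}-4}$.
\end{theorem}

Theorem \ref{main} is proved in Section \ref{upper}, and Section
\ref{construction} gives the construction for Theorem \ref{lower}.
The order of magnitude of $\mr(n,K_m,K_4)$ remains open, and we
comment on this in Section \ref{remarks}. Logarithms are to base $2$.
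We write $R(m;r)$ for the $r$-color Ramsey number of $K_m$ and $N(z)$
for the neighborhood of a vertex $z$. Implicit constants may depend
on $m$.

\section{Proof of Theorem \ref{main}}\label{upper}

Fix $m\geq 3$. Following \cite{JuKaKr}, call an edge-coloring $c$ of
$K_n$ {\it admissible} if it has no monochromatic $K_m$ and no
rainbow $K_4$. Call an edge {\it solitary} if no other edge has its
color, and let $h(n)$ be the largest number of solitary edges in an
admissible coloring of $K_n$.

Here is the plan of the proof. It is enough to bound $h(n)$. In the
graph of solitary edges, no neighborhood contains a rainbow triangle,
so a theorem of Gallai equips each neighborhood with a tree structure
and a linear order. Consider many paths $ub_sa_sv$ of solitary edges
with the same ends $u$ and $v$. They match vertices $b_s$ of $N(u)$
with vertices $a_s$ of $N(v)$. If the paths are chosen with some
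care, this matching nearly preserves colors, and it must then roughly
respect the two orders. As a result, there are many hexagons
$ub_sa_sva_tb_t$ in which $b_s$ is close to $b_t$ and, at the same
time, $a_s$ is close to $a_t$. The Cauchy--Schwarz inequality gives
an upper bound on the number of these hexagons, and comparing the two
estimates proves the theorem.

We begin with the reduction to solitary edges.

\begin{lemma}\label{reduce}
We have $\displaystyle \mr(n,K_m,K_4)\leq
n\sum_{j=2}^n\frac{h(j)}{j(j-1)}$.
\end{lemma}
\begin{proof}
Write $f(j)=\mr(j,K_m,K_4)$, and take an admissible coloring of $K_j$
with $f(j)$ colors, where $j\geq 2$. A color disappears upon deleting
a vertex exactly when all its edges contain that vertex. There are
two such vertices for the color of a solitary edge, and at most one
for any other color. So we can delete a vertex and lose at most
$(f(j)+h(j))/j$ colors. Thus $f(j-1)\geq f(j)-(f(j)+h(j))/j$, that
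is,
$$\frac{f(j)}{j}\leq \frac{f(j-1)}{j-1}+\frac{h(j)}{j(j-1)}.$$
Since $f(1)=0$, summing over $j$ gives the result.
\end{proof}

The next lemma collects all that we use about the absence of a
rainbow $K_4$. Part (iii) is the observation behind the bound of
Jungi\'c, Kaiser and Kr\'al' \cite{JuKaKr}.

\begin{lemma}\label{rules}
The graph of solitary edges of an admissible coloring $c$ has the
following properties.
\begin{enumerate}
\item[(i)] No neighborhood contains a rainbow triangle of $c$.
\item[(ii)] If $ubav$ is a path with $c(ua)\neq c(bv)$, then
$c(uv)\in\{c(ua),c(bv)\}$.
\item[(iii)] Any two vertices have fewer than $m$ common neighbors.
\end{enumerate}
\end{lemma}
\begin{proof}
Every $K_4$ has two edges of the same color, and neither of them is
solitary. This gives (i) and (ii). It also shows that $c(yy')=c(xx')$
for any two common neighbors $y,y'$ of $x$ and $x'$. So the common
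neighbors of $x$ and $x'$ form a monochromatic clique, which gives
(iii).
\end{proof}

An edge-coloring of a complete graph with no rainbow triangle is a
{\it Gallai coloring}. Gallai \cite{Ga} (see also \cite{GySi}) proved
that the vertex set of such a coloring, if it is not a single vertex,
has a partition into at least two nonempty parts such that any two
parts are joined in a single color, and at most two colors are used
between parts altogether. Applying this repeatedly within the parts,
we obtain a rooted tree whose leaves are the vertices and whose
internal nodes correspond to the partitions. We call it a {\it Gallai
tree}. Each internal node carries at most two colors, and the color
of an edge $xy$ is one of those carried by the lowest common ancestor
$x\wedge y$. We order the vertices so that the leaves below each node
form an interval.

The standard count of light edges in a rooted tree (see \cite{SlTa})
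shows that the colors can be distributed among short lists.

\begin{lemma}\label{lists}
In a Gallai coloring on a set $X$, one can give each vertex a list of
at most $2\log|X|$ colors so that the color of every edge is in the
list of at least one of its ends.
\end{lemma}
\begin{proof}
Consider the ancestors of $x$ at which the child leading to $x$ holds
at most half of the leaves below that ancestor. There are at most
$\log|X|$ of them, and we let the list of $x$ consist of their
colors. For $x\neq y$, the node $x\wedge y$ is such an ancestor for
at least one of $x$ and $y$.
\end{proof}

We next compare two Gallai colorings that nearly agree, using two
well-known results. The first is the theorem of Marcus and Tardos
\cite{MaTa}: for every permutation matrix $\Pi$ there is $C_\Pi$ such
that every $k\times k$ zero-one matrix with more than $C_\Pi k$ ones
has a submatrix with a one in every position where $\Pi$ has a one.
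The second is the product Ramsey theorem (see \cite{GrRoSp}): if $r$
is large in terms of $M$ and the number of colors, then every
coloring of the $3\times 3$ subgrids of $[r]\times[r]$ is constant on
those contained in some $M\times M$ subgrid. Here a subgrid is a
product of two subsets of $[r]$.

\begin{lemma}\label{twoorders}
Let $T=R(m;4)$. There is a constant $C_0=C_0(m)$ with the following
property. Let $p$ and $q$ be Gallai colorings with no monochromatic
$K_m$ on sets $X$ and $Y$, each ordered by a Gallai tree. Let
$(x_s)_{s\in I}$ be distinct elements of $X$ and $(y_s)_{s\in I}$
distinct elements of $Y$. Suppose that among any $T$ elements of $I$
there are two, $s$ and $t$, with $p(x_sx_t)=q(y_sy_t)$. If $X$ and
$Y$ are each partitioned into at most $k$ intervals, then the pairs
$(x_s,y_s)$ occupy at most $C_0k$ of the resulting cells of
$X\times Y$.
\end{lemma}
\begin{proof}
Let $r$ be large in terms of $m$, let $\Pi$ be the permutation matrix
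with ones in the positions $((i-1)r+j,(j-1)r+i)$ for $i,j\in[r]$, and
put $C_0=C_\Pi$. Suppose that more than $C_0k$ cells are occupied.
The Marcus--Tardos theorem gives elements $s(i,j)\in I$, for
$i,j\in[r]$, such that $x_{s(i,j)}$ precedes $x_{s(i',j')}$ whenever
$i<i'$, and $y_{s(i,j)}$ precedes $y_{s(i',j')}$ whenever $j<j'$. We
identify $s(i,j)$ with the point $(i,j)$ of the grid $[r]\times[r]$.

By a {\it triple} we mean three points in distinct rows and distinct
columns. Its {\it pattern} is the permutation which records the order
of the columns when the points are listed by rows. Give a pair of
points $s,t$ the three labels
$$p(x_sx_t),\qquad x_s\wedge x_t,\qquad y_s\wedge y_t,$$
and say that the pair {\it disagrees} if $p(x_sx_t)\neq q(y_sy_t)$.
No $T$ points pairwise disagree. Also, none of the three labels is
constant on the pairs of a set of $T$ points. Indeed, such a set
would span at most two colors in $p$ or in $q$, and so would give a
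monochromatic $K_m$.

Call a triple {\it bad} if one of its three pairs disagrees, or if
one of the three labels is constant on its pairs. Thus there are six
ways to be bad. By the product Ramsey theorem we may pass to a
subgrid, which we rename $[2T+1]\times[2T+1]$, in which the ways a
triple is bad depend only on its pattern.

We claim that this subgrid has no bad triple. Otherwise, all triples
of some pattern $\sigma$ are bad in the same way. Consider the two
diagonals
$$\{(2i,2i):i\in[T]\}\quad\mbox{and}\quad\{(2i,2T+2-2i):i\in[T]\}.$$
Given two of the three positions of $\sigma$, one of these diagonals
has the property that each of its pairs occupies those positions in
some triple of pattern $\sigma$; the third point can be taken with
odd coordinates. So if the pair in two given positions always
disagrees, we get $T$ points that pairwise disagree, which is
impossible. Suppose instead that a given label is constant on each
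triple of pattern $\sigma$. Two such triples that share two points
have the same value of the label. Every such triple can be moved into
$[3]\times[3]$ by changing one point at a time and keeping the
pattern, so the value is the same for all of them. The label is then
constant on one of the diagonals, which is also impossible. This
proves the claim.

Now take any triple in the subgrid. As its three lowest common
ancestors in the tree of $p$ are not all equal, we can name its
points $s,t,t'$ so that $x_t\wedge x_{t'}$ lies strictly below
$x_s\wedge x_t=x_s\wedge x_{t'}$. Call $s$ the {\it apex}. Then $x_s$
is not between $x_t$ and $x_{t'}$, and $p(x_sx_t)=p(x_sx_{t'})$.
Since the triple is not monochromatic, the apex is its only point at
which two edges of equal color meet. The same holds for $q$, and $p$
and $q$ agree on the triple, so the two trees give the same apex.
Hence the apex is in neither the middle row nor the middle column of
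the triple.

Denote the points $(1,2),(2,4),(3,1),(4,3)$ by $1,2,3,4$. By the last
observation, the apexes of $\{1,2,3\}$, $\{2,3,4\}$ and $\{1,2,4\}$
are $3$, $2$ and $1$, respectively. Therefore $x_1\wedge x_2$ is
strictly below $x_2\wedge x_3$, which equals $x_2\wedge x_4$, which
is strictly below $x_1\wedge x_2$. This is a contradiction.
\end{proof}

We now set up the graph in which we will count. Take an admissible
coloring $c$ of $K_n$ with $h(n)$ solitary edges, and put
$$D=\lfloor h(n)/(2n)\rfloor\quad\mbox{and}\quad \ell=2\log D.$$
Our aim is to show that $D=O(n^{2/5}\ell^{6/5})$, so we may assume
that $D$ is large in terms of $m$. Choose a bipartite graph formed by
exactly $Dn$ solitary edges. Split each of its vertices, of degree
$d$ say, into $\lceil d/D\rceil$ vertices, dividing the edges among
them so that each gets at most $D$. The result is a bipartite graph
$F$, with parts $A$ and $B$, which has at most $3n$ vertices, exactly
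$Dn$ edges, and maximum degree at most $D$.

If two vertices $x,y$ of $F$ are in different parts or have a common
neighbor, then they come from distinct vertices of $K_n$, and we
write $c(xy)$ for the color of the corresponding edge. With this
convention Lemma \ref{rules} holds for $F$, and no neighborhood in
$F$ contains a monochromatic $K_m$. From now on, paths and
neighborhoods are taken in $F$.

For each vertex $z$, fix a Gallai tree and the corresponding order on
$N(z)$. For $x\in N(z)$, let $L_z(x)$ be the list given to $x$ by
Lemma \ref{lists}. Let $P(x)$ be the set of colors that lie in
$L_z(x)$ for at least $\eta D$ neighbors $z$ of $x$, where
$$\varepsilon=\frac1{12},\qquad \delta=\frac{\varepsilon}{8m},\qquad
\eta=\frac{\delta^2}{8}.$$
Then $|L_z(x)|\leq\ell$ and $|P(x)|\leq\ell/\eta$. A path $ubav$ is
{\it good} if
\begin{enumerate}
\item[(G1)] $c(ua)\neq c(bv)$,
\item[(G2)] $c(ua)\in P(u)$ or $c(ua)\notin L_v(a)$, and
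\item[(G3)] $c(bv)\in P(v)$ or $c(bv)\notin L_u(b)$.
\end{enumerate}
This definition is unchanged by reversing the path. The first
condition lets us apply Lemma \ref{rules}(ii). The other two will
exclude unwanted coincidences of colors between different paths.

\begin{lemma}\label{manypaths}
The graph $F$ has $\Omega(nD^3/\ell)$ good paths.
\end{lemma}
\begin{proof}
For distinct $x,y\in N(z)$, say that $y$ is {\it safe} for $x$ if
$c(xy)\in P(y)$. Say that $y$ is {\it allowed} for $x$ if it is safe
for $x$ or $c(xy)\notin P(x)$. Note that if $x$ is not allowed for
$y$, then $y$ is safe for $x$. Put $\delta'=\varepsilon\eta/(10m)$.
We claim that, for every $z$, each of the following statements fails
for fewer than $\varepsilon D$ vertices $x\in N(z)$.
\begin{enumerate}
\item[(a)] Either at least $\delta D$ vertices of $N(z)$ are safe for
$x$, or for every color $\kappa$ at least $\delta D$ vertices
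$y\in N(z)$ are allowed for $x$ and have $c(xy)\neq\kappa$.
\item[(b)] For every color $\kappa$, at least $\delta'D/\ell$
vertices $y\in N(z)$ are allowed for $x$ and have $c(xy)\neq\kappa$.
\end{enumerate}

Suppose that (a) fails on a set $S$ of at least $\varepsilon D$
vertices, and let $\kappa_x$ be a color witnessing the failure at
$x$. Form a graph on $S$ by joining each $x$ to every $y$ that is
safe for $x$, and to every $y$ that is allowed for $x$ and has
$c(xy)\neq\kappa_x$. Its average degree is less than
$4\delta D=\varepsilon D/(2m)$, so by Tur\'an's theorem it has an
independent set of size $m$. If $x$ and $y$ are in this set, then
neither is safe for the other. So each is allowed for the other, and
$c(xy)=\kappa_x=\kappa_y$. This gives a monochromatic $K_m$, a
contradiction.

Suppose next that (b) fails on a set $S$ of at least $\varepsilon D$
vertices, again with witnesses $\kappa_x$. Join each $x\in S$ to
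every $y\in S$ that is allowed for $x$ and has $c(xy)\neq\kappa_x$.
The average degree is less than $2\delta'D/\ell$. As $D$ is large,
there is an independent set $Z$ with
$|Z|\geq\varepsilon\ell/(3\delta')>3m\ell/\eta$. Of any two vertices,
at least one is allowed for the other, so
$c(xy)\in\{\kappa_x,\kappa_y\}$ for distinct $x,y\in Z$. Hence fewer
than $m$ vertices of $Z$ have any given witness, and some
$Z'\subset Z$ with $|Z'|>3\ell/\eta$ has distinct witnesses. Two
vertices $x,y\in Z'$ cannot each be allowed for the other. If, say,
$x$ is not allowed for $y$, then $y$ is safe for $x$, and
$\kappa_x=c(xy)\in P(y)$. For a given $y$ this holds for at most
$\ell/\eta$ vertices $x\in Z'$. Thus
$\binom{|Z'|}{2}\leq|Z'|\ell/\eta$, contrary to $|Z'|>3\ell/\eta$.
The claim follows.

There are therefore at least $Dn-3n\cdot2\varepsilon D=Dn/2$ edges
$ab$ such that (a) and (b) hold both for $a\in N(b)$ and for
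$b\in N(a)$. We show that each is the middle edge of
$\Omega(D^2/\ell)$ good paths $ubav$. By the definition of $P(a)$, if
$u\in N(b)$ is allowed for $a$, then (G2) fails for fewer than
$\eta D$ vertices $v\in N(a)$. Likewise, if $v\in N(a)$ is allowed
for $b$, then (G3) fails for fewer than $\eta D$ vertices
$u\in N(b)$. If $v$ is safe for $b$, then (G3) never fails.

Case 1: The first alternative of (a) holds at one of the two ends. By
symmetry, assume that the set $V\subset N(a)$ of vertices safe for
$b$ has size at least $\delta D$. Let $\kappa$ be a most frequent
value of $c(bv)$ for $v\in V$, so that every other value is taken by
at most half of $V$. By (b), at least $\delta'D/\ell$ vertices
$u\in N(b)$ are allowed for $a$ and have $c(ua)\neq\kappa$. For each
of them, at least $|V|/2-\eta D\geq\delta D/4$ vertices $v\in V$ give
a good path.

Case 2: The second alternative of (a) holds at both ends. Let
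$V\subset N(a)$ be the set of vertices allowed for $b$, and define
$\kappa$ as before. Let $U\subset N(b)$ be the set of vertices $u$
that are allowed for $a$ and have $c(ua)\neq\kappa$. Both sets have
size at least $\delta D$. At least $\delta^2D^2/2$ pairs in
$U\times V$ satisfy (G1), and at most $2\eta D^2=\delta^2D^2/4$ of
them violate (G2) or (G3). The remaining pairs give good paths.
\end{proof}

Our last lemma extracts, from the good paths with given ends, a
family to which Lemma \ref{twoorders} applies.

\begin{lemma}\label{theta}
Suppose that $u\in A$ and $v\in B$ are joined by $M$ good paths. Then
there is a family $(ub_sa_sv)_{s\in I}$ of at least
$\eta M/(32m\ell)$ of these paths, no two sharing an inner vertex,
such that among any $R(m;4)$ elements of $I$ there are two, $s$ and
$t$, with $c(a_sa_t)=c(b_sb_t)$.
\end{lemma}
\begin{proof}
Let $\gamma=c(uv)$. By (G1) and Lemma \ref{rules}(ii), every good
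path $ubav$ has $c(ua)=\gamma$ or $c(bv)=\gamma$. By symmetry, we may
assume that $c(ua)=\gamma$ for at least half of them. By Lemma
\ref{rules}(iii), each path shares an inner vertex with at most
$2m-4$ others. So we can select at least $M/(4m)$ good paths
$ub_sa_sv$ with $c(ua_s)=\gamma$, no two of which share an inner
vertex. Write $\beta_s=c(b_sv)$, and note that $\beta_s\neq\gamma$.

Let $\Gamma$ be a random set containing each color independently with
probability $\eta/(4\ell)$. Keep the index $s$ if $\beta_s\in\Gamma$
and no other color of $L_u(b_s)\cup P(v)$ is in $\Gamma$. This union
has at most $2\ell/\eta$ elements, so each index is kept with
probability at least $\eta/(8\ell)$. Fix $\Gamma$ for which the set
$I$ of kept indices has size at least $\eta M/(32m\ell)$. For
$s,t\in I$, we then have
\begin{equation}\label{hash}
c(b_sb_t)\notin\{\beta_s,\beta_t\}\quad\mbox{whenever}\quad
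\beta_s\neq\beta_t.
\end{equation}
Indeed, since $\beta_s\in\Gamma$ and $t$ was kept, $\beta_s$ lies in
neither $L_u(b_t)$ nor $P(v)$. By (G3), it does not lie in $L_u(b_s)$
either. As $c(b_sb_t)\in L_u(b_s)\cup L_u(b_t)$, we get
$c(b_sb_t)\neq\beta_s$. The same argument applies to $\beta_t$.

Take distinct $s,t\in I$ for which $p=c(a_sa_t)$ and $q=c(b_sb_t)$
are different. We claim that
\begin{equation}\label{four}
p=\gamma,\quad\mbox{or}\quad q=\gamma,\quad\mbox{or}\quad
p=\beta_s=\beta_t,\quad\mbox{or}\quad q=\beta_s=\beta_t.
\end{equation}
Assume that $\gamma\notin\{p,q\}$. If also $\beta_t\notin\{p,q\}$,
then the colors $\gamma,q,p,\beta_t$ are distinct. Applying Lemma
\ref{rules}(ii) to the paths $a_sb_sub_t$ and $a_sva_tb_t$ gives
$$c(a_sb_t)\in\{\gamma,q\}\quad\mbox{and}\quad
c(a_sb_t)\in\{p,\beta_t\},$$
which is impossible. So $\beta_t\in\{p,q\}$, and by symmetry
$\beta_s\in\{p,q\}$. If $\beta_s\neq\beta_t$, then one of them equals
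$q$, contrary to (\ref{hash}). This proves (\ref{four}).

If some $R(m;4)$ indices had $c(a_sa_t)\neq c(b_sb_t)$ for all their
pairs, then $m$ of them would satisfy the same alternative of
(\ref{four}) for all their pairs. The corresponding vertices $a_s$,
or the corresponding vertices $b_s$, would form a monochromatic
$K_m$.
\end{proof}

It remains to count hexagons.

\begin{proof}[Proof of Theorem \ref{main}]
For $u\in A$ and $v\in B$, let $I(u,v)$ index the family given by
Lemma \ref{theta}, and put $W=\sum_{u,v}|I(u,v)|$. By Lemmas
\ref{manypaths} and \ref{theta}, there is $\alpha=\alpha(m)>0$ such
that
\begin{equation}\label{Wlower}
W\geq \alpha nD^3/\ell^2.
\end{equation}
Let
$$w=\Big\lfloor\frac{1}{\ell}\sqrt{\frac{\alpha D}{6m}}\Big\rfloor
\quad\mbox{and}\quad k=\lceil D/w\rceil.$$
Since $D$ is large, $w\geq1$ and $k=O(\ell\sqrt D)$. Partition each
ordered neighborhood $N(z)$ into at most $k$ intervals of size at
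most $w$. Two vertices are {\it close at $z$} if they lie in the same
interval of $N(z)$.

Let $Q$ be the number of quadruples $(u,v,s,t)$, with $s,t$ distinct
elements of $I(u,v)$, such that $a_s,a_t$ are close at $v$ and
$b_s,b_t$ are close at $u$. By Lemma \ref{twoorders}, the pairs
$(a_s,b_s)$ with $s\in I(u,v)$ occupy at most $C_0k$ cells of
$N(v)\times N(u)$. Over all $u$ and $v$, the $W$ paths are thus
divided among at most $9C_0kn^2$ cells. The number of ordered pairs
of paths in a common cell, equal paths included, is $W+Q$. By
convexity,
\begin{equation}\label{Qlower}
W+Q\geq\frac{W^2}{9C_0kn^2}.
\end{equation}

To bound $Q$ from above, we view the hexagon $ub_sa_sva_tb_t$ from
another pair of opposite vertices. For $a\in A$ and $b\in B$, let
$\phi(a,b)$ be the number of paths $ava'b$ with $a,a'$ close at $v$.
Let $\psi(a,b)$ be the number of paths $ab'ub$ with $b',b$ close at
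$u$. A quadruple counted by $Q$ is determined by the two paths
$a_sva_tb_t$ and $a_sb_sub_t$, so
$$Q\leq\sum_{a,b}\phi(a,b)\psi(a,b)\leq
\Big(\sum_{a,b}\phi(a,b)^2\Big)^{1/2}
\Big(\sum_{a,b}\psi(a,b)^2\Big)^{1/2}.$$

The sum of $\phi(a,b)^2$ counts pairs of paths $av_1a_1b$ and
$av_2a_2b$ with $a,a_i$ close at $v_i$ for $i=1,2$. There are at most
$3n$ choices for $a$, and then at most $Dw$ choices for each pair
$(v_i,a_i)$. If $a_1\neq a_2$, then Lemma \ref{rules}(iii) leaves
fewer than $m$ choices for $b$. If $a_1=a_2$, then after choosing
$a,v_1,a_1$ there are fewer than $m$ choices for $v_2$ and at most
$D$ for $b$. Hence
$$\sum_{a,b}\phi(a,b)^2\leq 3n(mD^2w^2+mD^2w)\leq 6mnD^2w^2.$$
The same bound holds for $\psi$. By the choice of $w$ and
(\ref{Wlower}), we get $Q\leq\alpha nD^3/\ell^2\leq W$.

Now (\ref{Qlower}) gives $W\leq18C_0kn^2=O(n^2\ell\sqrt D)$. Together
with (\ref{Wlower}), this yields $D^{5/2}=O(n\ell^3)$, that is,
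$D=O(n^{2/5}\ell^{6/5})$. Since $\ell\leq2\log n$, we conclude that
$h(n)=O(n^{7/5}(\log n)^{6/5})$. Finally, Lemma \ref{reduce} gives
\[
\mr(n,K_m,K_4)=O\Big(n(\log n)^{6/5}\sum_{j=2}^nj^{-3/5}\Big)
=O\big(n^{7/5}(\log n)^{6/5}\big).\qedhere
\]
\end{proof}

\section{Colorings with Many Colors}\label{construction}

We now prove Theorem \ref{lower}. As in the proposal of
\cite{JuKaKr}, the edges of an algebraically defined bipartite graph
receive colors of their own. Our graph is given by a system of
equations, and every other pair between its two sides is colored
according to where that system first fails.

\begin{lemma}\label{matrices}
Let $k\geq1$ and $n_k=2^{k^2+k+1}$. There is an edge-coloring of
$K_{n_k}$ with at least $2^{k-1}n_k$ colors and with no monochromatic
or rainbow $K_4$.
\end{lemma}
\begin{proof}
The vertex set consists of two disjoint copies $A$ and $B$ of
$\mathbb F_2^k\times\mathbb F_2^{k\times k}$. Regard a vertex $(x,U)$
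as a binary string of length $k+k^2$ which begins with $x$. An edge
inside $A$ gets color $i$ if its ends first differ in position $i$.
Color the edges inside $B$ by the same rule, but with a separate set
of colors. Then every triangle inside $A$ or inside $B$ has exactly
two colors.

For $a=(x,U)\in A$ and $b=(y,V)\in B$, define the $k\times k$ matrix
$$\Delta(a,b)=U+V+xy^{T}.$$
If $\Delta(a,b)=0$, give $ab$ a color used nowhere else. Otherwise,
give it color $i$, where $i$ is the index of the first nonzero row of
$\Delta(a,b)$. For each $a$ and $y$, exactly one $V$ makes the matrix
zero, so we use at least $2^k|A|=2^{k-1}n_k$ colors.

A $K_4$ with three vertices on one side is neither monochromatic nor
rainbow. So consider vertices $a=(x,U)$, $a'=(x',U')$ of $A$ and
$b=(y,V)$, $b'=(y',V')$ of $B$. They do not span a monochromatic
$K_4$, because $aa'$ and $bb'$ have different colors. Suppose that
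they span a rainbow $K_4$. We have
\begin{equation}\label{sum}
\Delta(a,b)+\Delta(a',b)+\Delta(a,b')+\Delta(a',b')
=(x+x')(y+y')^{T}.
\end{equation}
If all four matrices on the left were zero, then $x=x'$ or $y=y'$. In
the first case $\Delta(a,b)=\Delta(a',b)$ would force $a=a'$, and in
the second case we would similarly get $b=b'$. So at least one of the
four is nonzero.

Since the $K_4$ is rainbow, the nonzero matrices among the four have
their first nonzero rows in distinct positions. Let $i$ be the least
of these positions. Then the first nonzero row of the left side of
(\ref{sum}) is row $i$. Comparing with the right side, we see that
$x$ and $x'$ first differ in position $i$. Thus $aa'$ has color $i$,
and so does one of the four edges between the sides, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
It suffices to treat $m=4$. Given $n\geq n_1=8$, let $k$ be the
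largest integer with $n_k\leq n$. Then $n<n_{k+1}\leq2^{(k+2)^2}$, so
$k>\sqrt{\log n}-2$. Partition the vertices into parts
$V_1,V_2,\ldots$, of which $\lfloor n/n_k\rfloor$ have size $n_k$ and
the others are single vertices. Color the parts of size $n_k$ as in
Lemma \ref{matrices}, using disjoint sets of colors. For each $i$,
give all edges from $V_i$ to later parts one new color.

Each new color forms a bipartite graph, so there is no monochromatic
$K_4$. A $K_4$ meeting several parts has at least three edges leaving
the earliest of them, so it is not rainbow. The parts of size $n_k$
cover at least half of the vertices. Hence the number of colors is at
least $2^{k-2}n>n2^{\sqrt{\log n}-4}$.
\end{proof}

\section{Concluding Remarks}\label{remarks}

For fixed $m\geq4$, we have shown that $\mr(n,K_m,K_4)$ lies between
$n2^{\sqrt{\log n}-4}$ and $n^{7/5+o(1)}$. Thus neither of the
earlier bounds gives the right order, but we have not been able to
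determine it. We expect the answer to be $n^{1+o(1)}$, and it may
even be $n2^{\Theta(\sqrt{\log n})}$. Lower bounds of this shape also
occur for forbidden acyclic zero-one matrices, in the work of Pettie
and Tardos \cite{PeTa}.

Our upper bound relies on hexagons of solitary edges. There are
graphs with $\Omega(n^{4/3})$ edges and no cycle of length at most
six \cite{Be}, so counting hexagons in this way cannot bring the
exponent below $4/3$. Reaching $4/3$ would be a natural next step.

Theorem \ref{main} applies to $\mr(n,G,K_4)$ for any fixed $G$ that
is not a star, by taking $m$ to be the number of vertices of $G$.
Theorem \ref{lower} extends to every $G$ with chromatic number at
least four, because each color class in our construction is
$3$-colorable. The construction does contain monochromatic triangles,
and we do not know whether $\mr(n,K_3,K_4)=O(n\log n)$.

\end{document}
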